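# Equivalence Testing of Multipartite Quantum States in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** For fixed $d$, SLOCC equivalence of two arbitrary states of $n$ qudits with $d$ levels can be decided with polynomially many arithmetic operations in $d^n$. If roots of bounded-degree polynomials are available at unit cost, orbit equality can be decided in polynomial time for all connected complex linear algebraic groups with simple factors of bounded dimension.

## 1 Problem Statement

**Problem Statement.** Two tensors $\psi,\psi'\in(\mathbb C^d)^{\otimes n}$ are given by their $d^n$ entries. We ask whether $\psi'=g\psi$ for some $g=g_1\otimes\dots\otimes g_n$ with invertible $g_i$. For quantum states this relation is *SLOCC equivalence*, the standard meaning of "having the same kind of entanglement" [DVC]. For density matrices one asks whether $\rho'=g\rho g^*$. If the $g_i$ must be unitary, one speaks of *LU equivalence*.

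Efficient tests exist for generic states and for special families. To our knowledge, no polynomial-time SLOCC test for arbitrary states was known, even for qubits. We give one for every fixed $d$.

**Problem Set-Up.** We treat the more general *orbit equality problem*: given a group $G$ acting on $W=\mathbb C^N$ and $v,w\in W$, decide whether $w\in Gv$. Up to a finite covering, a connected linear algebraic group has the form
$$G=U\rtimes(T\times S),\qquad S=S_1\times\dots\times S_m,$$
with $U$ unipotent, $T$ a torus, and each $S_i$ simple and simply connected. We fix a constant $\kappa$ and assume $\dim S_i\le\kappa$. There is no restriction on $m$, $T$ or $U$. The word *bounded*, all $O$-constants, and the exponents of all polynomial bounds may depend on $\kappa$.

The group is given by a *presentation*, which consists of the following matrices on $W$:

1. for each $i$, a Chevalley basis of $\mathfrak s_i$, together with its type;
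2. generators of the coordinate subgroups of $T$: diagonalizable matrices that commute with each other and with those in 1, and whose eigenvalues are integers, listed in binary;
3. a basis of a Lie algebra $\mathfrak u$ of nilpotent matrices, normalized by those in 1 and 2, with $U=\exp\mathfrak u$.

The input size counts complex entries and bits. We write $\pi_i\colon G\to S_i$ for the projections, and $S_J=\prod_{i\in J}S_i$.

## 2 The Computational Model

We use a random-access machine over $\mathbb C$ in the sense of [BCSS]. It adds, subtracts, multiplies, divides and tests for zero at unit cost, and it may use finitely many algebraic constants. It cannot compare magnitudes or round.

A *root instruction* returns some root of a nonconstant polynomial of bounded degree. We always say whether this instruction is allowed. A small number of root instructions can be removed by dynamic evaluation [DDD].

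**Lemma 1.** *Suppose that every run of an algorithm has at most $t$ steps, of which at most $r$ are root instructions. Then we can decide in $2^{O(r)}t^{O(1)}$ steps, without root instructions, whether some choice of the roots leads to acceptance.*

*Proof.* After the $j$-th root instruction, represent numbers as polynomials in a new variable modulo a monic squarefree polynomial $f_j$. The coefficients are numbers of the previous level. By Euclid's algorithm, an operation or zero test on one level takes $O(1)$ operations and zero tests on the previous level. If a zero test reveals a proper factor $e$ of $f_j$, continue separately with $e$ and with $f_j/e$. The branches represent disjoint nonempty sets of root sequences, so there are $2^{O(r)}$ of them. ∎

Guessing one of $c=O(1)$ alternatives can be regarded as choosing a root of $(z-1)\cdots(z-c)$.

## 3 Overview

We prove two theorems.

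**Theorem 2.** *Orbit equality for connected groups with $m$ simple factors, each of dimension at most $\kappa$, can be decided deterministically*

*(a) in $2^{O(m)}$ times a polynomial number of steps, without root instructions;*

*(b) in a polynomial number of steps, with root instructions.*

**Theorem 3.** *Fix $d$. SLOCC equivalence and LU equivalence of pure or mixed states of $n$ qudits can be decided deterministically in $(d^n)^{O(1)}$ steps without root instructions. For entries in $\mathbb Q(i)$, these problems are in BPP.*

Sections 5 and 6 collect algebraic tools. The algorithm has five modules.

Algorithm U (Section 7) either solves the problem or extracts two subspaces of an irreducible $S$-module that must be mapped to each other. Algorithm C (Section 8) is the central step. It *condenses* these subspaces, in an equivariant way, to a nontrivial constraint on at most two simple factors. Algorithm B (Section 9) uses this constraint to shrink $S$, at the price of a bounded number of branches. This proves Theorem 2(a).

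For Theorem 2(b) we avoid the accumulation of branches by working with disconnected groups. Algorithm E (Section 10) makes the identity component solvable, and Algorithm F (Section 11) handles the finite group of components. Section 12 derives Theorem 3.

## 4 Previous Algorithms

### 4.1 Quantum States

The SLOCC classes of three and four qubits were determined in [DVC, VDDV]. Chitambar, Miller and Shi [CMS] gave a polynomial-time test for three parties, one of which is a qubit. Gour and Wallach [GW] separate almost all classes by polynomial invariants. Kraus [Kra] gave criteria for LU equivalence of pure qubit states, and Zhang [Zha] recently gave a polynomial-time test for graph states.

Closest to our result is the test of Burchardt, Quinta and André [BQA]. From the roots of an invariant they obtain boundedly many candidates for each $g_i$. Their test is inconclusive if some qubit has fewer than three distinct roots.

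For arbitrary states, the best bound that we know comes from general algorithms for polynomial systems [GH]. There are $O(n)$ unknowns and the degree is $O(n)$. This gives $n^{O(n)}=N^{O(\log\log N)}$ operations for $N=d^n$.

### 4.2 Orbit Problems

General elimination is exponential in $\dim G$. Polynomial-time algorithms are known for particular actions, such as simultaneous conjugation [BL]. Bürgisser, Doğan, Makam, Walter and Wigderson [BDMWW] solved all torus actions and point out that general reductive actions are open. Theorem 2 covers all representations of a large class of noncommutative groups, in an algebraic model.

### 4.3 Techniques That We Use

Replacing an object equivariantly by a smaller one, only to restrict the possible maps, is the condensing principle of geometric congruence testing [Atk, KR]. Our treatment of $U$ adapts the classical cross-sections for unipotent orbits [Puk]. Enclosing a group in one with equations of bounded degree is an idea from differential Galois theory [Hru, AMP]. Algorithm F uses towers of groups [Bab, FHL] and Luks's recombination of cosets [Luk].

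## 5 Modules and Short Formulas

### 5.1 Decomposing a Module

All eigenvalues that we need are integers, and they are either given or of polynomial size. Thus highest weight vectors, invariant complements and module isomorphisms can be found by linear algebra, without root instructions. By refining the chain $W\supset\mathfrak uW\supset\mathfrak u^2W\supset\cdots$, we obtain a decomposition
$$W=X_1\oplus\dots\oplus X_q,\qquad W_j:=X_{j+1}\oplus\dots\oplus X_q,\qquad \mathfrak uW_{j-1}\subseteq W_j, \tag{1}$$
where each $X_j$ is an irreducible $S$-module on which $T$ acts by scalars. We identify $X_j$ with the $G$-module $W_{j-1}/W_j$, and we write $v_j$ for the component of $v$ in $X_j$.

An irreducible $S$-module $X$ can be written explicitly as $\bigotimes_{i\in J}V_i$, with a nontrivial irreducible $S_i$-module $V_i$ for each $i\in J$. We call $J$ the *support* of $X$. Note that $2^{|J|}\le\dim X$.

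### 5.2 Short Formulas

A first-order formula over $\mathbb C$ is *short* if it has a bounded number of variables and polynomial length, with polynomials written densely. The quantifiers of a short formula can be eliminated with polynomially many arithmetic operations and zero tests [Hei, FGM].

A semisimple group $P$ of bounded dimension is a product of boundedly many root subgroups. We therefore parameterize it by a surjection $y\mapsto\prod_k\exp(y_ke_k)$ with boundedly many variables. On a module of dimension $D$, the matrix entries are polynomials in $y$ of degree $O(D)$. Hence short formulas may quantify over $P$ and refer to its action on modules of polynomial dimension.

**Lemma 4.**

1. *Let $A$ be a matrix of polynomial size whose entries have polynomial degree in boundedly many variables. Then "$\operatorname{rank}A\le r$" can be turned into a short formula in polynomial time.*
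2. *A number that is uniquely defined by a short formula can be computed in polynomial time without root instructions.*
3. *A solution of a satisfiable formula of bounded length can be found in $O(1)$ steps with root instructions.*

*Proof.* 1. Let $B=\left(\begin{smallmatrix}0&A\\A^T&0\end{smallmatrix}\right)$ have order $e$, and let $D=\operatorname{diag}(1,\eta,\dots,\eta^{e-1})$ with a new variable $\eta$. Mulmuley [Mul] showed that $z=0$ is a root of $\det(z-DB)$ of multiplicity exactly $e-2\operatorname{rank}A$. We compute this determinant by interpolation and equate the appropriate coefficients to zero.

2 and 3. With one free variable, elimination leaves a Boolean combination of univariate equations. By gcd computations we find that the solution set is cofinite, or we obtain it as the root set of a squarefree polynomial. In case 2, this polynomial is linear. In case 3, we fix the variables one by one, taking a root or trying $0,1,2,\dots$ ∎

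## 6 Subgroups of a Small Semisimple Group

For an algebraic group $H$, let $\sigma(H)=\dim(\mathfrak h/\operatorname{rad}\mathfrak h)$ be the dimension of its semisimple part. This number is monotone under inclusion. It does not change when we pass to a subgroup of finite index or factor out a solvable normal subgroup.

Let $P$ be a connected semisimple group of dimension at most $2\kappa$, with a fixed faithful matrix representation of determinant 1. There are finitely many such groups.

**Lemma 5.** *There are a constant $c$ and a finite list $\mathcal K(P)$ of connected closed subgroups with the following property. Every closed subgroup $H\le P$ has a subgroup of index at most $c$ that lies in a conjugate of some $K\in\mathcal K(P)$ with $\sigma(K)=\sigma(H)$.*

*Proof.* We use induction on $\dim P$. For $H=P$ take $K=P$. Otherwise we first find a subspace $Y\subset\mathfrak p$ that is not an ideal and is stabilized by a subgroup of bounded index in $H$.

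If $\mathfrak h$ is not an ideal, take $Y=\mathfrak h$. If it is, some simple ideal $\mathfrak p_1$ commutes with $\mathfrak h$, so $H$ acts on $\mathfrak p_1$ through a finite group. By Jordan's theorem, a finite linear group in bounded dimension has an abelian subgroup of bounded index. Let $Y\subset\mathfrak p_1$ be a common eigenline of that subgroup.

The stabilizer of $Y$ is a proper subgroup of $P$. It has equations of bounded degree, and hence boundedly many components by Bézout's inequality. So a subgroup of bounded index in $H$ lies in a maximal connected closed proper subgroup $P_1$. Such subgroups are parabolic or semisimple, and they form finitely many conjugacy classes [Dyn, Ric]. After conjugating, $P_1$ is one of finitely many fixed groups. Apply induction to the image of $H\cap P_1$ in $P_1/\operatorname{Rad}P_1$, and take the preimage of the resulting group. ∎

The groups in the list can be chosen over $\overline{\mathbb Q}$. Their equations and presentations are built into the program. The torus generators of these presentations have eigenvalues $O(D)$ on any $P$-module of dimension $D$.

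Choose a constant $\tau\ge1$ such that every union of $c$ sets of the form $gKh$, with $K\in\mathcal K(P)$ and $g,h\in P$, is cut out by polynomials of degree at most $\tau$. The *hull* $\widehat C$ of a set $C\subseteq P$ is the common zero set in $P$ of all polynomials of degree at most $\tau$ that vanish on $C$.

**Lemma 6.** *If $H\le P$ is closed, then $\widehat H$ is a closed subgroup with $\sigma(\widehat H)=\sigma(H)$, and $\widehat{gH}=g\widehat H$. If $C$ is given by a short formula, a formula of bounded length for $\widehat C$ can be computed in polynomial time without root instructions.*

*Proof.* Left and right translations preserve degrees, so they commute with taking hulls. Thus $H\widehat H\subseteq\widehat H$. For $x\in\widehat H$ we get $Hx\subseteq\widehat H$, and therefore $\widehat Hx\subseteq\widehat H$. A closed submonoid of an algebraic group is a subgroup.

By Lemma 5, $H$ is covered by $c$ cosets of a conjugate of some $K$ with $\sigma(K)=\sigma(H)$. By the choice of $\tau$, so is $\widehat H$. Hence $\sigma(\widehat H)=\sigma(H)$.

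The polynomials of degree at most $\tau$ that vanish on $C$ form a vector space of bounded dimension. Each entry of its reduced echelon basis is uniquely defined by a short formula, and Lemma 4.2 applies. ∎

## 7 Removing the Radical: Algorithm U

The input consists of $G$ and two objects $x,x'$, which are both vectors or both subspaces of $W$. There are three possible outcomes:

1. The algorithm rejects, and $x'\notin Gx$.
2. It accepts, $x'\in Gx$, and a conjugate of $S$ fixes $x$.
3. It returns an irreducible $S$-module $X$ with subspaces $I,I'$, where $0\ne I\ne X$. We have $sI=I'$ whenever $uts\,x=x'$ with $u\in U$, $t\in T$, $s\in S$.

For a subspace $x$, let $x_j$ be the image of $x\cap W_{j-1}$ in $X_j$. Suppose that every $x_j$ is $0$ or $X_j$, and let $W'$ be the sum of those $X_j$ with $x_j=X_j$. A *frame* of $x$ is a linear bijection $\iota\colon W'\to x$ with $\iota(y)\in y+W_j$ for all $y\in X_j\subseteq W'$. Let $U'$ be the unipotent group of all frames of $W'$ itself. The frames of $x$ form one orbit under right multiplication by $U'$.

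For a vector $v$, let $Y_j(v)$ be the image of $\mathfrak uv\cap W_{j-1}$ in $X_j$.

**Algorithm U** (*Decide, or extract a pair of subspaces*).

**U1.** [Proper pieces?] For vectors $v,w$, go to U3. For subspaces, reject if $\dim x_j\neq\dim x'_j$ for some $j$. If $0\ne x_j\ne X_j$ for some $j$, return $(X_j,x_j,x_j')$ for the first such $j$.

**U2.** [Pass to frames.] Let $v,w\in\operatorname{Hom}(W',W)$ be frames of $x,x'$. Continue with this module and with the group $(U\times U')\rtimes(T\times S)$, recomputing (1).

**U3.** [Normalize.] For $j=1,\dots,q$ do the following.

- Reject if $Y_j(v)\ne Y_j(w)$.
- If $Y_j(v)=X_j$, find $\xi\in\mathfrak u$ with $\xi v\in-v_j+W_j$ and replace $v$ by $\exp(\xi)v$. Treat $w$ in the same way.
- Reject if exactly one of $v_j,w_j$ is zero.
- If both are nonzero and $\dim X_j>1$, return $(X_j,\mathbb Cv_j,\mathbb Cw_j)$.

**U4.** [Torus.] Accept if $w\in Tv$, and reject otherwise.

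**Lemma 7.** *Algorithm U is correct and takes polynomial time without root instructions. Unless it rejects, the outcome and the pair $(X,I)$ depend only on $x$. If $m=0$, it always decides.*

*Proof.* Step U1 is correct because $U$ acts trivially on $X_j$ and $T$ acts by scalars.

Let $l\in T\times S$. If $\iota$ is a frame of $x$, then $ul\iota l^{-1}$ is a frame of $ulx$. Hence U2 does not change the set of elements $l$ that occur in solutions. Moving $v$ and $w$ by unipotent elements in U3 does not change this set either.

We have $Y_j(gv)=gY_j(v)$ for $g\in G$, and by (1), $Y_j(v)$ depends only on $v$ modulo $W_{j-1}$. At the start of round $j$, all nonzero components $v_i,w_i$ with $i<j$ lie in one-dimensional modules. So $S$ fixes $v$ and $w$ modulo $W_{j-1}$. It follows that $Y_j(v)$ and $Y_j(w)$ are $S$-invariant, and each is $0$ or $X_j$.

If $\xi v\in W_{j-1}$, then $\exp(\xi)v\equiv v+\xi v\pmod{W_j}$. Thus the normalization makes $v_j=0$ and leaves the earlier components and the spaces $Y_i$ unchanged.

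We claim that, after the normalization in round $j$,
$$ulv=w\quad\text{implies}\quad lv_i=w_i\ \text{ for all } i\le j. \tag{2}$$
Suppose this holds for the indices below $i$. Then $u$ fixes $lv$ modulo $W_{i-1}$, so $\xi=\log u$ satisfies $\xi lv\in W_{i-1}$. Therefore $w_i-lv_i\in Y_i(lv)=lY_i(v)$. If $Y_i(v)=0$, we are done. Otherwise $v_i=w_i=0$.

Statement (2) justifies the remaining exits of U3. In U4, both vectors are fixed by $S$, so (2) reduces the question to $T$. If $v$ is an $S$-fixed frame, its image is an $S$-invariant subspace in the orbit $Ux$. This gives outcome 2 for subspaces as well.

The torus test is that of [BDMWW]. Let $\chi_j$ be the weights of the nonzero components. Then $w\in Tv$ if and only if $\prod_j(w_j/v_j)^{a_j}=1$ for all $a$ in a basis of the lattice $\{a:\sum a_j\chi_j=0\}$. Such a basis can be found in polynomial bit time, and the powers are computed by repeated squaring.

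All choices are made by looking at $x$. For $m=0$, every $X_j$ is one-dimensional, and outcome 3 cannot occur. ∎

## 8 Condensing a Subspace: Algorithm C

We are given an irreducible $S$-module $X$ and subspaces $I,I'$ with $0\neq I\neq X$. Algorithm C either finds that $I'\notin SI$, or it returns a product $P$ of at most two simple factors and short formulas for

- a proper closed subgroup $H<P$, and
- a set $C\subseteq P$ that is empty or a left coset of $H$, and that contains the $P$-component of every $s\in S$ with $sI=I'$.

Both $P$ and $H$ depend only on $I$.

We single out one factor of the support, say $S_1$, and write $X=V\otimes M$. For the moment we forget that $M$ is a tensor product and allow all linear maps on it. Define
$$\mathcal A(I)=\{a\in\operatorname{End}M:(1\otimes a)I\subseteq I\},\qquad \mathcal R(I)=\mathcal A(I)\cap\mathcal A(I)^\perp,$$
where $\perp$ refers to the form $\operatorname{tr}(ab)$. A *lift* of $\xi\in\mathfrak s_1$ is a map $a\in\operatorname{End}M$ with $(\xi\otimes1+1\otimes a)I\subseteq I$. Finally, let
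$$Z(I,I')=\bigl\{g\in S_1:\ \dim\{a\in\operatorname{End}M:(g\otimes a)I\subseteq I'\}\ge\dim\mathcal A(I)\bigr\}.$$
This set is closed, and it has a short formula by Lemma 4.1.

If $\mathcal R(I)=0$ and every $\xi$ has a lift, then every $\xi$ has a unique lift $\varphi_I(\xi)$ in $\mathcal A(I)^\perp$. This defines a tensor $\varphi_I\in\mathfrak s_1^*\otimes\operatorname{End}M$.

**Algorithm C** (*Condense to at most two factors*).

**C1.** [Factor.] Reject if $\dim I\ne\dim I'$. Write $X=\bigotimes_{i\in J}V_i$, where $J$ is the support.

**C2.** [Few factors?] If $|J|\le2$, return $P=S_J$, the stabilizer $H$ of $I$, and $C=\{g\in P:gI=I'\}$.

**C3.** [Drop one factor.] Write $X=V\otimes M$ as above. If $\mathcal R(I)\ne0$, replace $(X,I,I')$ by $(M,\mathcal R(I)M,\mathcal R(I')M)$ and go to C1.

**C4.** [No lift?] If some $\xi\in\mathfrak s_1$ has no lift for $I$, return $P=S_1$ and
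$$H=\{g:gZ(I,I)=Z(I,I)\},\qquad C=\{g:gZ(I,I)=Z(I,I')\}.$$

**C5.** [Project the tensor.] Reject if $\varphi_{I'}$ is undefined. Decompose each $\operatorname{End}V_i$ into irreducible modules. Set $V_1'=\mathfrak s_1^*$, and choose summands $V_i'$ for the other $i\in J$ such that the projection $\omega$ of $\varphi_I$ to $\bigotimes_{i\in J}V_i'$ is nonzero. Let $\omega'$ be the same projection of $\varphi_{I'}$.

**C6.** [Halve the support.] Let $J_1$ consist of the $\lfloor|J|/2\rfloor+1$ indices with the largest $\dim V_i'$, and let $J_2=J\setminus J_1$. View $\omega$ and $\omega'$ as linear maps from $\bigotimes_{J_2}(V_i')^*$ to $\bigotimes_{J_1}V_i'$. Replace $X$ by the latter space and $I,I'$ by the images of these maps. Go to C1.

**Lemma 8.** *Algorithm C is correct.*

*Proof.* Write an element of $S$ as $g\otimes h$ on $V\otimes M$. If it maps $I$ to $I'$, then $h$ conjugates $\mathcal A(I)$ to $\mathcal A(I')$ and $\mathcal R(I)$ to $\mathcal R(I')$. It also carries lifts of $\xi$ to lifts of $g\xi g^{-1}$, so the element maps $\varphi_I$ to $\varphi_{I'}$. Hence every solution remains a solution after C3 or C6, and the rejections are justified. We must show that $I$ stays nonzero and proper, and that the two exits are correct.

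*Step C2.* Since $X$ is irreducible, $H\neq P$.

*Step C3.* The space $\mathcal R(I)$ is an ideal of the unital algebra $\mathcal A(I)$. Its elements satisfy $\operatorname{tr}(a^k)=0$ for all $k\ge1$, so they are nilpotent. By Engel's theorem they are simultaneously strictly triangular. Thus $0\ne\mathcal R(I)M\ne M$.

*Step C4.* Suppose $(g_0\otimes h)I=I'$. Then $(g_0g\otimes ha)I\subseteq I'$ holds if and only if $(g\otimes a)I\subseteq I$. Hence $Z(I,I')=g_0Z(I,I)$, and $g_0\in C$. Since $1\in Z(I,I)$, we have $H\subseteq Z(I,I)$. It remains to show that $Z(I,I)\ne S_1$.

Assume the contrary, and take any $\xi\in\mathfrak s_1$. The spaces
$$\{a:(\exp(z\xi)\otimes a)I\subseteq I\}$$
are the kernels of a matrix that depends holomorphically on $z$. By assumption their dimension is at least its value at $z=0$. By semicontinuity it is constant near $0$. So we can choose $a(z)$ in these kernels, holomorphic near $0$, with $a(0)=1$. Differentiating at $0$ shows that $a'(0)$ is a lift of $\xi$. This contradicts the condition of C4.

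*Step C5.* We need $\varphi_I\ne0$. Otherwise $I$ is $\mathfrak s_1$-invariant, and $I=V\otimes M_0$ with $0\ne M_0\ne M$. Then every map $M\to M_0$ that vanishes on $M_0$ lies in $\mathcal R(I)$. This was excluded in C3.

*Step C6.* The largest space $V_i'$ has dimension at least $\dim\mathfrak s_1\ge3$. There are at least $|J_2|$ further indices in $J_1$, and each of their spaces is at least as large as every space indexed by $J_2$. So the target of $\omega$ has larger dimension than its source. The image is therefore proper, and it is nonzero by C5. ∎

Step C5 enlarges the individual factors, while C6 discards about half of them. The second effect compensates for the first.

**Lemma 9.** *If the initial module has dimension $D$, then $\dim X\le D^{2\kappa}$ at every visit of C1. Algorithm C takes polynomial time without root instructions.*

*Proof.* Let $s\le\log_2D$ be the initial size of the support, and let $d_i$ be the initial dimension of $V_i$. Each iteration decreases $|J|$, so there are at most $s$ iterations. Step C6 at least halves $|J|-2$. After $k$ executions of C6 we thus have $|J|\le2+s/2^k$, and hence $k|J|\le3s$.

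Let $\lambda(V_i)$ be the largest value $|\langle\mu,\alpha^\vee\rangle|$ for a weight $\mu$ of $V_i$ and a root $\alpha$. Initially $\lambda(V_i)<d_i$, by the theory of $\mathfrak{sl}_2$. Each $V_i'$ is a summand of $\operatorname{End}V_i$; this includes $\mathfrak s_1^*\cong\mathfrak s_1$. So $\lambda$ at most doubles in C5, and $\lambda(V_i)+1\le2^kd_i$.

There are at most $\kappa/2$ positive roots, so Weyl's dimension formula gives $\dim V_i\le(\lambda(V_i)+1)^{\kappa/2}$. Altogether,
$$\dim X\le\bigl(2^{k|J|}D\bigr)^{\kappa/2}\le\bigl(2^{3s}D\bigr)^{\kappa/2}\le D^{2\kappa}.$$
Every step consists of linear algebra or writes down a short formula. ∎

## 9 Branching over Cosets: Algorithm B

We are given $G$ and two vectors or two subspaces $x,x'$. The algorithm maintains a connected subgroup of $G$, called the *current group*, and an element $f\in G$, which is initially $1$. The letters $U,T,S$ refer to the current group.

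**Algorithm B** (*Shrink the semisimple part*).

**B1.** [Decided?] Run Algorithm U on $x$ and $f^{-1}x'$. If it accepts or rejects, do the same.

**B2.** [Condense.] Run Algorithm C on the returned subspaces. Reject if it rejects or if $C=\emptyset$. Compute $\widehat H$ and $\widehat C$.

**B3.** [Cover.] Using only $\widehat H$, find a conjugate $K\neq P$ of a member of $\mathcal K(P)$ such that $c$ left cosets of $K$ cover $\widehat H$. Then find $g_1,\dots,g_c\in P$ with $\widehat C\subseteq g_1K\cup\dots\cup g_cK$.

**B4.** [Guess.] Guess $a\in\{1,\dots,c\}$ and set $f:=fg_a$. Replace the factor $P$ of $S$ by $K$, and go to B1.

The objects in B3 exist by Lemmas 5 and 6. They solve formulas of bounded length, so Lemma 4.3 finds them.

In B4, we add the unipotent radical of $K$ to $U$ and the torus of its presentation to $T$. The simple factors of $K$ take the place of $P$. The Lie algebra of each new factor embeds into some old $\mathfrak s_i$, so its dimension is at most $\kappa$. Only $O(1)$ matrices are added to the presentation.

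By Lemmas 7 and 8, the sequence of current groups can be computed from $x$ alone. We use the same sequence for all guesses and all $x'$, and we call its last member $G_*$.

**Lemma 10.**

1. *Each run takes polynomial time and has $O(m)$ guesses and root instructions.*
2. *A maximal connected semisimple subgroup of $G_*$ fixes $x$.*
3. *Let $D=\{g\in G:gx=x'\}$. Then $DG_*$ is the union of the cosets $fG_*$ over all accepting runs.*

*Proof.* 1. Every iteration decreases $\dim S$, which is initially at most $\kappa m$.

2. This is outcome 2 of Algorithm U for the pair $x,x$.

3. An accepting run ends with the group $G_*$, and $fG_*$ meets $D$. So $fG_*\subseteq DG_*$.

Conversely, let $g\in D$. We show that some run keeps $f^{-1}g$ in the current group. Write $f^{-1}g=uts$. The $P$-component of $s$ lies in $C$, and hence in some $g_aK$. Since $g_a$ normalizes $U$ and commutes with $T$ and with the other factors, $g_a^{-1}f^{-1}g$ lies in the next group. This run never rejects. It therefore accepts, with $g\in fG_*$. ∎

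Whichever roots are chosen in B3, some sequence of guesses is accepting if and only if $x'\in Gx$. Lemma 1 now yields Theorem 2(a).

## 10 Making the Identity Component Solvable: Algorithm E

In this section and the next, root instructions are allowed. The letters $U,T,S_i$ and the decomposition (1) refer to the input group again.

We maintain subgroups $E_i=\widehat{E_i}\le S_i$, which may be disconnected. Initially $E_i=S_i$. We put
$$E=U\rtimes\Bigl(T\times\prod_iE_i\Bigr)$$
and modify $w$ so that the question is always whether $w\in Ev$.

A *cut* at $i$ consists of a closed subgroup $H\le E_i$ with $\sigma(H)<\sigma(E_i)$ and a set $C\subseteq E_i$ that is empty or a left coset of $H$. Both are given by short formulas. We require that, if $w\in Ev$, then $w=gv$ for some $g\in E$ with $\pi_i(g)\in C$.

To *apply* a cut, we reject if $C=\emptyset$. Otherwise we pick $g_0\in\widehat C$, replace $w$ by $g_0^{-1}w$, and replace $E_i$ by $\widehat H$. By Lemma 6 this preserves the answer, and it can happen at most $\kappa m$ times.

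Write each $\mathfrak e_i/\operatorname{rad}\mathfrak e_i$ as a sum of simple algebras $\mathfrak q_\nu$, which *belong to* $i$. Let $p_\nu\colon\mathfrak e\to\mathfrak q_\nu$ be the projections. A subalgebra of $\mathfrak e$ is *full* if every $p_\nu$ maps it onto $\mathfrak q_\nu$. This is a condition of bounded length for each $i$.

The stabilizer of $v$ modulo $W_j$ has the Lie algebra
$$\mathfrak a_j(v)=\{\xi\in\mathfrak e:\xi v\in W_j\}.$$
We record how $\mathfrak a_{j-1}(v)$ acts on the next layer by the subspace
$$I_j(v)=\bigl\{(\xi v\bmod W_j,\ \xi|_{X_j}):\xi\in\mathfrak a_{j-1}(v)\bigr\}\subseteq X_j\oplus\operatorname{End}X_j.$$
For $g\in E$ we have $I_j(gv)=gI_j(v)$. If $J$ is the support of $X_j$, then $G$ acts on this space through $Q=\mathbb C^*\times S_J$. This group has only $O(\log N)$ simple factors, so we can afford all runs of Algorithm B for it.

To restrict a solution in $Q$ to the groups $E_i$, we add further subspaces. Let $S_i$ act by right translation on the polynomials of degree at most $\tau$ in its matrix entries. Then $E_i$ is the stabilizer of the subspace $\mathcal I_i$ of polynomials that vanish on $E_i$. This module is faithful, so $\pi_i$ can be read off from it. Set
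$$x(v)=I_j(v)\oplus\bigoplus_{i\in J}\mathcal I_i.$$

**Algorithm E** (*Cut until all $E_i^0$ are solvable*).

**E1.** [Done?] If all $\mathfrak e_i$ are solvable, proceed to Algorithm F.

**E2.** [Use a symmetry of $v$.] Suppose that some $\pi_i(\mathfrak a_q(v))$ is not solvable. Choose a Borel subalgebra $\mathfrak c$ of it, and a Borel subalgebra $\mathfrak c'$ of $\pi_i(\mathfrak a_q(w))$. Apply the cut
$$H=\{g\in E_i:g\mathfrak cg^{-1}=\mathfrak c\},\qquad C=\{g\in E_i:g\mathfrak cg^{-1}=\mathfrak c'\},$$
and go to E1.

**E3.** [Find the critical layer.] (Now $\mathfrak a_0(v)=\mathfrak e$ is full and $\mathfrak a_q(v)$ is not.) Let $j$ be the first index for which $\mathfrak a_j(v)$ is not full. Define $J$, $Q$ and $x(\cdot)$ as above, and put
$$B=\{g\in Q:gx(v)=x(v)\},\qquad D=\{g\in Q:gx(v)=x(w)\}.$$

**E4.** [Solve the layer.] Follow all runs of Algorithm B for $Q$, on the pairs $x(v),x(v)$ and $x(v),x(w)$. This gives a group $Q_*$, and the sets $BQ_*$ and $DQ_*$ as unions of polynomially many cosets.

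**E5.** [Cut.] Choose $i\in J$ with $\sigma(\pi_i(Q_*))<\sigma(E_i)$. Let $Z=\pi_i(BQ_*)$ and $Z'=\pi_i(DQ_*)$. Apply the cut
$$H=\{g\in E_i:gZ=Z\},\qquad C=\{g\in E_i:gZ=Z'\},$$
and go to E1.

The following lemma provides the index in E5.

**Lemma 11.** *In Step E3, $\sigma(\pi_i(B))<\sigma(E_i)$ for some $i\in J$.*

*Proof.* We use one fact repeatedly. A subalgebra of a sum of simple algebras that projects onto each summand is semisimple, because its radical projects to zero.

Write $\mathfrak a=\mathfrak a_{j-1}(v)$, $\mathfrak a'=\mathfrak a_j(v)$ and $I=I_j(v)$. Let
$$\mathfrak f_0=\mathbb C\oplus\bigoplus_{i\in J}\mathfrak e_i\subseteq\operatorname{End}X_j,\qquad \mathfrak f=X_j\rtimes\mathfrak f_0.$$
The map $\theta(\xi)=(\xi v\bmod W_j,\xi|_{X_j})$ is a homomorphism $\mathfrak a\to\mathfrak f$ with image $I$, and $\mathfrak a'=\theta^{-1}(\mathfrak f_0)$. The Lie algebra $\mathfrak b$ of $B$ is the normalizer of $I$ in $\mathfrak f_0$.

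Let $\mu$ range over the indices that belong to elements of $J$. The $p_\mu$ define a map $p\colon\mathfrak f\to\bigoplus\mathfrak q_\mu$ with solvable kernel. If the lemma fails, $\mathfrak b$ projects onto each $\mathfrak q_\mu$. We show that $\mathfrak a'$ is then full, contrary to the choice of $j$.

Since $\mathfrak a$ is full, $I$ projects onto each $\mathfrak q_\mu$. So $p(I)$ is an ideal of the semisimple algebra $p(I+\mathfrak b)$. The complementary ideal commutes with $p(I)$. It therefore projects into the center of each $\mathfrak q_\mu$, and it is zero. Hence $(I+\mathfrak b)/I\cong\mathfrak b/(\mathfrak b\cap I)$ is solvable. Some term of the derived series of $\mathfrak b$ thus lies in $I\cap\mathfrak f_0=\theta(\mathfrak a')$. This term still projects onto each $\mathfrak q_\mu$, and so does $\mathfrak a'$.

Now let $\nu$ be any other index. Let $\mathfrak n$ be the common kernel of the $p_\mu$ on $\mathfrak a$. Its image $p_\nu(\mathfrak n)$ is an ideal of $\mathfrak q_\nu$, so there are two cases.

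- Suppose $p_\nu(\mathfrak n)=\mathfrak q_\nu$. As $\theta(\mathfrak n)$ is solvable, some term of the derived series of $\mathfrak n$ lies in $\ker\theta\subseteq\mathfrak a'$. It projects onto $\mathfrak q_\nu$.
- Suppose $p_\nu(\mathfrak n)=0$. Then $p_\nu$ factors through the semisimple algebra $\mathfrak a/\mathfrak n$, and it is nonzero on exactly one simple ideal. Some $p_\mu$ is nonzero on the same ideal. So $p_\mu$ and $p_\nu$ have the same kernel on $\mathfrak a$, and $\mathfrak a'$ projects onto $\mathfrak q_\nu$ as well. ∎

**Lemma 12.** *Steps E2 and E5 apply valid cuts, and Algorithm E takes polynomial time.*

*Proof.* *Step E2.* Suppose $gv=w$ with $g\in E$. Then $\pi_i(g)$ conjugates $\pi_i(\mathfrak a_q(v))$ to $\pi_i(\mathfrak a_q(w))$. The stabilizer of $v$ acts transitively on the Borel subalgebras of the former. After multiplying $g$ by an element of this stabilizer, we have $\pi_i(g)\in C$.

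If $\sigma(H)=\sigma(E_i)$, then $\mathfrak h$ maps onto $\mathfrak e_i/\operatorname{rad}\mathfrak e_i$. The solvable algebra $\mathfrak c$ is normalized by $\mathfrak h$, so it maps to zero there. But $\mathfrak c$ contains a Borel subalgebra of a nonzero semisimple subalgebra, which maps injectively. Hence $\sigma(H)<\sigma(E_i)$.

*Step E5.* By Lemma 10.2, $\sigma(\pi_i(Q_*))\le\sigma(\pi_i(B))$ for all $i\in J$. So the required index exists by Lemma 11. If $gv=w$ with $g\in E$, the image $\bar g$ of $g$ in $Q$ satisfies $D=\bar gB$. Thus $\pi_i(g)\in C$.

Since $1\in Z$, we have $H\subseteq Z$. The set $Z$ is a finite union of cosets of $\pi_i(Q_*)$. Therefore $H^0\subseteq\pi_i(Q_*)$, and $\sigma(H)<\sigma(E_i)$.

We still need a short formula for $\pi_i(Q_*)$. From the presentation of $Q_*$, choose at most $\kappa$ matrices whose projections span its Lie algebra. They generate one-parameter groups whose entries are polynomials or Laurent polynomials of polynomial degree. The product of these groups is a dense constructible subset of $\pi_i(Q_*)$. The product of two copies of such a subset is the whole group.

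Finally, there are at most $\kappa m$ cuts, and E4 follows $2^{O(|J|)}=N^{O(1)}$ runs. ∎

## 11 The Group of Components: Algorithm F

Now every $E_i^0$ is solvable. Let
$$\Gamma=E/E^0=\prod_i\Gamma_i,\qquad \Gamma_i=E_i/E_i^0.$$

**Lemma 13.** *The order of $\Gamma_i$ is bounded. Coset representatives, the multiplication table of $\Gamma_i$, and a presentation of $E_i^0$ can be found in polynomial time.*

*Proof.* We have $E_i^0=\exp(\mathfrak n)\,hT_1h^{-1}$, where $\mathfrak n$ is a Lie algebra of nilpotent elements, $h\in S_i$, and $T_1$ is a subtorus of a fixed maximal torus. For given $T_1$ and $c'$, consider the statement that $E_i$ is the disjoint union of $c'$ cosets of a subgroup of this form. It is a first-order condition on the coefficients of the equations of $E_i$.

These countably many constructible sets cover the constructible set of all coefficient vectors that define a subgroup with solvable Lie algebra. Since $\mathbb C$ is uncountable, finitely many of them suffice. We try these finitely many pairs $(T_1,c')$ and apply Lemma 4.3. ∎

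Thus $\Gamma$ has bounded exponent, and it is a permutation group on $O(m)$ points. Moreover, Algorithm U decides orbit equality for the connected solvable group $E^0$, also in quotients of $W$.

We use the following standard tool [Bab, FHL]. Given generators of a permutation group and a membership test for a subgroup of polynomial index, one can compute generators of the subgroup and coset representatives in polynomial time. We refer to this as *descending* to the subgroup.

Let $\Delta_j\subseteq\Gamma$ be the image of $\{g\in E:gv\equiv w\pmod{W_j}\}$. It is empty or a left coset, and we store it as an element together with generators of a subgroup. We have $\Delta_0=\Gamma$, and the answer is positive if and only if $\Delta_q\ne\emptyset$.

**Algorithm F** (*Compute $\Delta_j$ from a nonempty $\Delta_{j-1}$*).

**F1.** [Triangularize.] Let $J$ be the support of $X_j$. Let $\Gamma'=\prod_{i\notin J}\Gamma_i$, and let $E'$ be its preimage in $E$. The groups $E'$ and $E^0$ induce the same maps on $X_j$. By (1) for $E^0$, we find $E'$-invariant subspaces $W_{j-1}=F_0\supset F_1\supset\dots\supset F_k=W_j$ with one-dimensional quotients.

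**F2.** [Enumerate cosets.] Carry out F3 for one representative $g\in E$ of each coset of $E'$.

**F3.** [Descend along the flag.] Let $\Theta_a\subseteq\Gamma'$ be the image of $\{e\in E':ev\equiv g^{-1}w\pmod{F_a}\}$. Compute $\Theta_0=g^{-1}\Delta_{j-1}\cap\Gamma'$, and then $\Theta_1,\dots,\Theta_k$.

**F4.** [Recombine.] Return the union $\Delta_j$ of the sets $g\Theta_k$.

**Lemma 14.** *Algorithm F takes polynomial time.*

*Proof.* The index of $\Gamma'$ in $\Gamma$ is $2^{O(|J|)}=N^{O(1)}$. This bounds the number of cosets in F2, and it lets us compute $\Theta_0$ by descending.

Let $A_a$ be the stabilizer of $v$ modulo $F_a$ in $E'$, and let $\Lambda_a$ be its image in $\Gamma$. Then $\Theta_a$ is empty or a left coset of $\Lambda_a$. The class of $e\in E'$ lies in $\Theta_a$ if and only if $e^{-1}g^{-1}w\in E^0v+F_a$. Algorithm U tests this condition, and it tests membership in $\Lambda_a$ in the same way.

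We claim that $[\Lambda_{a-1}:\Lambda_a]$ is bounded. The group $A_{a-1}$ acts on the affine line $(v+F_{a-1})/F_a$, with a kernel $A'\subseteq A_a$. So the index is at most the order of
$$A_{a-1}\big/A'(A_{a-1}\cap E^0).$$
This is a quotient of the component group of a closed subgroup of $\operatorname{Aff}(\mathbb C)$, and hence it is cyclic. It is also a quotient of $\Lambda_{a-1}$, so its order divides the exponent of $\Gamma$. This proves the claim.

We can therefore descend from $\Lambda_{a-1}$ to $\Lambda_a$. We find $\Theta_a$ by testing one element of each coset of $\Lambda_a$ in $\Theta_{a-1}$.

In F4, let $\delta_1\Lambda_k,\delta_2\Lambda_k,\dots$ be the nonempty pieces. Their union is known to be a coset. It is therefore $\delta_1$ times the group generated by $\Lambda_k$ and the elements $\delta_1^{-1}\delta_b$. ∎

Lemmas 12–14 prove Theorem 2(b).

## 12 Equivalence of Quantum States

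We call $g_1\otimes\dots\otimes g_n$ *local* if all $g_i$ are invertible. Two of our equivalences involve complex conjugation, which we first remove.

**Lemma 15.** *Let $\rho,\rho'$ be Hermitian.*

1. *If $\rho'=g\rho g^{-1}$ with $g$ local, then $\rho$ and $\rho'$ are LU equivalent.*
2. *If $\rho,\rho'$ are positive semidefinite and $\rho'=g\rho h^*$ with $g,h$ local, then they are SLOCC equivalent.*

*Proof.* 1. This is the usual polar decomposition argument. From $g\rho=\rho'g$ and its adjoint, $g^*g$ commutes with $\rho$. So the local unitary $g(g^*g)^{-1/2}$ conjugates $\rho$ to $\rho'$.

2. Let $a=h^{-1}g=a_1\otimes\dots\otimes a_n$. Then $a\rho=h^{-1}\rho'(h^{-1})^*$ is positive semidefinite. In particular $a\rho=\rho a^*$, so $a$ preserves the range $R$ of $\rho$. On $R$, the map $a$ is a product of two positive definite operators. It is thus diagonalizable there, with positive eigenvalues.

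Let $b_i$ act as $|z|^{1/2}$ on the generalized eigenspace of $a_i$ for each eigenvalue $z$. Then $b=b_1\otimes\dots\otimes b_n$ is related to $a$ in the same way. On $R$, we have $b^2=a$, and $b$ is a real polynomial in $a$. So $b\rho$ is Hermitian, and $b\rho b^*=b^2\rho=a\rho$. Hence $\rho'=(hb)\rho(hb)^*$. ∎

*Proof of Theorem 3.* SLOCC equivalence of pure states is orbit equality for $\mathbb C^*\times\mathrm{SL}_d^n$. For mixed states, Lemma 15.2 reduces it to $\mathbb C^*\times\mathrm{SL}_d^{2n}$, acting on both sides. By Lemma 15.1, LU equivalence is orbit equality for $\mathrm{SL}_d^n$ acting by conjugation. Here a pure state is given by its density matrix, or by the real and imaginary parts of its amplitudes. In all cases $m\le2n$, so Theorem 2(a) gives $(d^n)^{O(1)}$ steps.

For entries in $\mathbb Q(i)$, all numbers in the computation lie in one fixed number field. We store their rational coordinates as quotients of integers, each given by a straight-line program of polynomial length. Such an integer can be tested for zero in randomized polynomial time by evaluating it modulo random numbers [Sch]. Repetition makes the total error probability less than $1/3$. ∎

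The operators that are sums of terms on at most $k$ qudits form a module of dimension $O(n^k)$. Theorem 2(b) and Lemma 15.1 therefore give the following result.

**Corollary 16.** *For fixed $d$ and $k$, LU equivalence of $k$-local Hamiltonians on $n$ qudits can be decided in $n^{O(1)}$ steps with root instructions.*

## 13 Concluding Remarks

We have made no attempt to optimize the exponents, and they grow with $d$ and $\kappa$. A polynomial bound that is uniform in $\kappa$ would cover isomorphism of complex 3-tensors, which is at least as hard as graph isomorphism [GQ].

### 13.1 Bit Complexity

Theorem 2(b) and Corollary 16 count algebraic operations. Their root instructions may generate field extensions of exponential degree, and we claim no polynomial bit complexity for them. In Theorem 3, randomness is used only for zero tests. We do not know whether it can be avoided.

### 13.2 Open Questions

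**Can the parties be permuted?** Our groups keep the parties in place. It would be interesting to decide SLOCC equivalence up to a permutation of the qudits in time $2^{O(n)}$.

**Orbit closures.** Algorithm C relies on ranks and dimensions, which can jump in a limit. Deciding whether two orbit closures intersect seems to require a different construction.

## Bibliography

[AMP] E. Amzallag, A. Minchenko, G. Pogudin. Degree bound for toric envelope of a linear algebraic group. *Math. Comp.* 91, 2022.

[Atk] M. D. Atkinson. An optimal algorithm for geometrical congruence. *J. Algorithms* 8, 1987.

[Bab] L. Babai. Monte-Carlo algorithms in graph isomorphism testing. Technical report, Université de Montréal, 1979.

[BCSS] L. Blum, F. Cucker, M. Shub, S. Smale. *Complexity and Real Computation*. Springer, 1998.

[BDMWW] P. Bürgisser, M. L. Doğan, V. Makam, M. Walter, A. Wigderson. Polynomial time algorithms in invariant theory for torus actions. arXiv:2102.07727.

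[BL] P. A. Brooksbank, E. M. Luks. Testing isomorphism of modules. *J. Algebra* 320, 2008.

[BQA] A. Burchardt, G. M. Quinta, R. André. Entanglement classification via single entanglement measure. arXiv:2106.00850.

[CMS] E. Chitambar, C. A. Miller, Y. Shi. Matrix pencils and entanglement classification. arXiv:0911.1803.

[DDD] J. Della Dora, C. Dicrescenzo, D. Duval. About a new method for computing in algebraic number fields. *EUROCAL*, 1985.

[DVC] W. Dür, G. Vidal, J. I. Cirac. Three qubits can be entangled in two inequivalent ways. *Phys. Rev. A* 62, 2000.

[Dyn] E. B. Dynkin. Semisimple subalgebras of semisimple Lie algebras. *Mat. Sbornik* 30, 1952.

[FGM] N. Fitchas, A. Galligo, J. Morgenstern. Precise sequential and parallel complexity bounds for quantifier elimination over algebraically closed fields. *J. Pure Appl. Algebra* 67, 1990.

[FHL] M. Furst, J. Hopcroft, E. Luks. Polynomial-time algorithms for permutation groups. *FOCS*, 1980.

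[GH] M. Giusti, J. Heintz. La détermination des points isolés et de la dimension d'une variété algébrique peut se faire en temps polynomial. In *Computational Algebraic Geometry and Commutative Algebra*, Cambridge University Press, 1993.

[GQ] J. A. Grochow, Y. Qiao. On the complexity of isomorphism problems for tensors, groups, and polynomials I. *SIAM J. Comput.* 52, 2023.

[GW] G. Gour, N. R. Wallach. Classification of multipartite entanglement of all finite dimensionality. *Phys. Rev. Lett.* 111, 2013.

[Hei] J. Heintz. Definability and fast quantifier elimination in algebraically closed fields. *Theoret. Comput. Sci.* 24, 1983.

[Hru] E. Hrushovski. Computing the Galois group of a linear differential equation. *Banach Center Publ.* 58, 2002.

[KR] H. Kim, G. Rote. Congruence testing of point sets in 4 dimensions. arXiv:1603.07269.

[Kra] B. Kraus. Local unitary equivalence of multipartite pure states. *Phys. Rev. Lett.* 104, 2010.

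[Luk] E. M. Luks. Isomorphism of graphs of bounded valence can be tested in polynomial time. *J. Comput. System Sci.* 25, 1982.

[Mul] K. Mulmuley. A fast parallel algorithm to compute the rank of a matrix over an arbitrary field. *Combinatorica* 7, 1987.

[Puk] L. Pukanszky. *Leçons sur les représentations des groupes*. Dunod, 1967.

[Ric] R. W. Richardson. A rigidity theorem for subalgebras of Lie and associative algebras. *Illinois J. Math.* 11, 1967.

[Sch] A. Schönhage. On the power of random access machines. *ICALP*, 1979.

[VDDV] F. Verstraete, J. Dehaene, B. De Moor, H. Verschelde. Four qubits can be entangled in nine different ways. *Phys. Rev. A* 65, 2002.

[Zha] Y. Zhang. Polynomial-time local-unitary equivalence of graph states. arXiv:2610.00527.
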